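\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Sharp zero-viscosity limit for chemotaxis-Navier-Stokes]{Sharp convergence rate in the zero-viscosity limit of the chemotaxis-Navier-Stokes equations with the Navier-slip boundary condition}
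\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A suspension of aerobic bacteria in a weakly viscous fluid forms a thin layer along a wall. For the chemotaxis-Navier-Stokes system in the half-plane, with a slip boundary condition and with viscosity and oxygen diffusivity $\varepsilon^2$, Li, Shi and Wang justified the boundary layer expansion with an error $O(\varepsilon^{3/2})$ in $L^2\cap L^\infty$. We prove that the error is $O(\varepsilon^2)$, and that this order is attained by every nonzero datum satisfying the boundary conditions. More generally, for unrelated viscosity $\nu$ and oxygen diffusivity $\kappa$, the error is $O(\nu+\kappa)$. This bound holds in every dimension $d\ge2$, for data in $H^3\cap C^{2,\alpha}$, without compatibility conditions, and on every compact subinterval of the lifespan of the inviscid solution.
\end{abstract}

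\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35Q92; Secondary 35B25, 35Q30, 76D10.

\tableofcontents

\section{Introduction}

Aerobic bacteria swim towards oxygen and consume it, while their weight sets the surrounding fluid in motion. The experiments in \cite{Do,Tu} show that this produces thin layers of cells at the surface of a drop, and Tuval et al.\ \cite{Tu} proposed the chemotaxis-Navier-Stokes system as a model. When the viscosity and the oxygen diffusivity are small, one would like to replace the solution by an inviscid solution plus a boundary layer, and to know the exact size of the error.

For the Navier-Stokes equations alone, the answer depends on the boundary condition. At a no-slip wall, Sammartino and Caflisch \cite{SC} justified Prandtl's expansion for analytic data. At a Navier-slip wall the layer is weaker and solves a linear equation; see Iftimie and Sueur \cite{IS} and Gie and Kelliher \cite{GK}. Masmoudi and Rousset \cite{MR} proved conormal estimates that are uniform in the viscosity; see also \cite{AK}. Buoyancy creates vorticity on the wall (cf.\ \cite{BS}), so in our problem a layer can form even if the wall is flat and the data satisfy the slip condition.

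\subsection{Chemotaxis equations}

\subsubsection{Models without a fluid}
Boundary layers caused by vanishing chemical diffusion were studied by Meng, Xu and Wang \cite{MXW} under Neumann conditions, and by Hou and Wang \cite{HW} for a singular sensitivity. Carrillo, Hong and Wang \cite{CHW} treated prescribed boundary oxygen in one dimension.

\subsubsection{Models with a fluid}
Zhang \cite{Zh} let the viscosity vanish at fixed oxygen diffusivity, and Hou \cite{H1,H2} let the oxygen diffusivity vanish at fixed viscosity. The closest work to ours is that of Li, Shi and Wang \cite{LSW}, in which both coefficients equal $\varepsilon^2$. For $H^9$ data in the half-plane satisfying compatibility conditions, they derived the boundary layer equations and bounded the error by $C\varepsilon^{3/2}$ in conormal Sobolev norms, and hence in $L^2\cap L^\infty$, on some time interval. They describe this rate as suboptimal. The corresponding problem with logarithmic sensitivity has since been studied in \cite{WWZ,WZ}, for data in $H^{14}$ or better.

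\subsection{Boundary layers in the chemotaxis-fluid system}
Let $d\ge2$ and $\Omega=\{(x,y):x\in\R^{d-1},\,y>0\}$, and write $u=(u',u_d)$. For $0<\nu,\kappa\le\frac12$ we consider
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c),\\
&\partial_tc+u\cdot\nabla c-\kappa\Delta c=-nc,\\
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=ne_d,\qquad\nabla\cdot u=0,\\
&\partial_yn=\partial_yc=0,\quad\partial_yu'=0,\quad u_d=0\qquad\text{on }y=0,\\
&(n,c,u)|_{t=0}=(n_{in},c_{in},u_{in}).
\end{aligned}\right.
\end{equation}
The setting of \cite{LSW} is $d=2$, $\nu=\kappa=\varepsilon^2$. The limit system, with the same data, is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_tn^0+u^0\cdot\nabla n^0-\Delta n^0=-\nabla\cdot(n^0\nabla c^0),\\
&\partial_tc^0+u^0\cdot\nabla c^0=-n^0c^0,\\
&\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=n^0e_d,\qquad\nabla\cdot u^0=0,\\
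&\partial_yn^0=n^0\partial_yc^0,\quad u^0_d=0\qquad\text{on }y=0.
\end{aligned}\right.
\end{equation}
We show that the solution of \eqref{CNS} equals that of \eqref{limit} plus the first boundary layer corrector, up to an error of sharp order $\nu+\kappa$.

Section \ref{s2} states the results, and Section \ref{s3} deduces them from two a priori estimates. Section \ref{s4} treats the approximate solution, and Section \ref{s5} proves the a priori estimates. The local existence theory is in the Appendix.

Throughout, $\ov h(t,x)=h(t,x,0^+)$ and
\[
\delta=\sqrt{\nu+\kappa},\qquad\delta_t=\delta\sqrt t,\qquad\chi=\frac1{1-\kappa},\qquad\sigma=\sgn y.
\]
Constants $C$ may depend on $d$, on the H\"older exponent $\alpha$, on the data and on the time $T$. They do not depend on $\nu$ or $\kappa$.

\section{Error equations, function spaces and main results}\label{s2}

\subsection{The error equations}
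We extend the scalar unknowns and $u'$ evenly in $y$, and $u_d$ oddly. Derivatives are taken in the sense of distributions on $\R^d$, and braces denote pointwise derivatives off $\{y=0\}$. Thus
\begin{equation}\label{jump}
\partial_y^2f=\{\partial_y^2f\}+2\,\ov{\partial_yf}\,dS\qquad\text{for even }f,
\end{equation}
where $dS$ is the surface measure of $\{y=0\}$. For odd $f$ with $\ov f=0$ there is no singular part. Put
\[
\QQ=\nabla\Delta^{-1}\nabla\cdot,\qquad\PP=1-\QQ,\qquad L_\mu=\partial_t+u\cdot\nabla-\mu\Delta.
\]
For divergence-free fields $v$ and $z$ one has
\begin{equation}\label{sym}
\QQ(v\cdot\nabla z)=\QQ(z\cdot\nabla v).
\end{equation}

Set $w=ne^{-\chi c}$ and $w^0=n^0e^{-c^0}$. Exponential substitutions of this kind are classical in chemotaxis; see e.g.\ \cite{FT}. Since $\chi-1=\kappa\chi$, the terms containing $\Delta c$ cancel in the equation for $w$, and \eqref{CNS} becomes the following system on $\R^d$:
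\begin{equation}\label{ref}
(\partial_t-\Delta)w=F_\kappa(w,c,u),\qquad L_\kappa c=-nc,\qquad L_\nu u=\QQ(u\cdot\nabla u)+\PP(\sigma ne_d).
\end{equation}
Here $n=we^{\chi c}$ and
\[
F_\kappa(w,c,u)=\big((2\chi-1)\nabla c-u\big)\cdot\nabla w+\kappa\chi^2w|\nabla c|^2+\chi ce^{\chi c}w^2.
\]
By a \emph{solution} of \eqref{CNS} on $[0,T]$ we mean a solution of \eqref{ref} in $C([0,T];L^2)\cap L^\infty(0,T;H^1\cap W^{1,\infty})$. It is a strong solution, and it satisfies the boundary conditions pointwise for $t>0$ (Section \ref{s62}). The triple $(w^0,c^0,u^0)$ solves \eqref{ref} with $\nu=\kappa=0$.

Let $u^\flat=\ov{u^0}+y\,\ov{\partial_yu^0_d}\,e_d$. The correctors $u^b=(u^{b\prime},0)$ and $c^b$ vanish at $t=0$, are even in $y$, and solve in $\Omega$
\begin{equation}\label{BL}
\left\{\begin{aligned}
&(\partial_t+u^\flat\cdot\nabla-\nu\partial_y^2)u^b+u^b\cdot\nabla\ov{u^0}=0,\\
&(\partial_t+u^\flat\cdot\nabla-\kappa\partial_y^2)c^b+u^b\cdot\nabla\ov{c^0}+\ov{n^0}(1+\ov{c^0})c^b=0,\\
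&\ov{\partial_yu^{b\prime}}=-\ov{\partial_yu^{0\prime}},\qquad\ov{\partial_yc^b}=-\ov{\partial_yc^0}.
\end{aligned}\right.
\end{equation}
For $d=2$ and $\nu=\kappa=\varepsilon^2$, these are the terms $\varepsilon u_1^{b,1}$ and $\varepsilon c^{b,1}$ derived in \cite{LSW}. The approximate solution and the errors are
\begin{gather*}
n^a=n^0+\ov{n^0}\,c^b,\qquad c^a=c^0+c^b,\qquad u^a=u^0+u^b,\\
\tilde n=n-n^a,\qquad\tilde c=c-c^a,\qquad\tilde u=u-u^a,\qquad\tilde w=w-w^0.
\end{gather*}
Define the remainders $K$ and $U$ by
\begin{equation}\label{KU}
\begin{aligned}
K&=(\partial_t+u^a\cdot\nabla-\kappa\partial_y^2)c^a+n^ac^a,\\
U&=(\partial_t+u^a\cdot\nabla-\nu\partial_y^2)u^a-\QQ(u^0\cdot\nabla u^0)-\PP(\sigma n^0e_d).
\end{aligned}
\end{equation}
With $\Pi=\QQ(u\cdot\nabla u-u^0\cdot\nabla u^0)+\PP(\sigma(n-n^0)e_d)$, the errors satisfy
\begin{equation}\label{err}
\begin{aligned}
L_\kappa\tilde c&=-\tilde u\cdot\nabla c^a-(\tilde nc+n^a\tilde c)-K+\kappa\Delta_xc^a,\\
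L_\nu\tilde u&=-\tilde u\cdot\nabla u^a+\Pi-U+\nu\Delta_xu^a,
\end{aligned}
\end{equation}
and
\begin{equation}\label{tn}
\tilde n=\tilde we^{\chi c}+w^0e^{c^a}\big(e^{\tilde c+\kappa\chi c}-1\big)+n^0\big(e^{c^b}-1-c^b\big)+(n^0-\ov{n^0})c^b.
\end{equation}

\subsection{Function spaces}
Fix $0<\alpha<\frac12$ and let $\gamma=\alpha^2$. We write $\|f\|=\|f\|_2+\|f\|_\infty$, and $[f]_\beta$ for the H\"older seminorm on $\R^d$. For $0<\beta<1$ and integers $k\ge0$ let
\[
\Lambda^\beta=(L^2\cap C^\beta)(\R^d),\qquad\Lambda_x^{k+\alpha}=(H^k\cap C^{k,\alpha})(\R^{d-1}),\qquad\cH^k=H^{k+1}(\Omega)\cap C^{k,\alpha}(\ov\Omega).
\]
For points $P,Q$ off $\{y=0\}$ put $m=|y_P|+|y_Q|$. For $\lambda\ge1$ define
\begin{align*}
\|f\|_{M_\lambda}&=\|f\|_\infty+\sup_{P\ne Q}\frac{|f(P)-f(Q)|}{(\lambda+m^{-\alpha})|P-Q|^\alpha},\\
\|f\|_X&=\|f\|+\sup_{P\ne Q}\frac{|f(P)-f(Q)|}{|P-Q|^\gamma+(|y_P-y_Q|/m)^\alpha}.
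\end{align*}
We write $f=O(a)$ to mean $\|f\|_X\le Ca$.

Both spaces are Banach algebras. Multiplication by $\sigma$ is bounded on them, uniformly in $\lambda$, because the denominators are at least $1$ when $y_Py_Q<0$. We have $\Lambda^\alpha\subset\Lambda^\gamma\subset X$, and the even and odd extensions of a function in $C^\alpha(\ov\Omega)$ are multipliers of $X$. The norm of $X$ is invariant under translations in $x$ and controls $\sup_y[f(\cdot,y)]_\gamma$. Finally, $\min\{1,|\log(y_P/y_Q)|\}\le C|y_P-y_Q|/m$ when $y_Py_Q>0$, and therefore
\begin{equation}\label{crit}
\|f\|_X\le C\Big(\|f\|+\sup_y[f(\cdot,y)]_\alpha+\|y\partial_yf\|_\infty\Big).
\end{equation}

\subsection{Main results}
We always assume
\begin{equation}\label{data}
(n_{in},c_{in},u_{in})\in H^3(\Omega)\cap C^{2,\alpha}(\ov\Omega),\qquad\nabla\cdot u_{in}=0,\qquad u_{in,d}|_{y=0}=0.
\end{equation}
No sign condition and no other boundary condition is imposed on the data. We begin with the properties of the approximate solution.

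\begin{proposition}\label{app}
There is a maximal $T^*\in(0,\infty]$ such that the following holds for $0<t\le T<T^*$.
\begin{enumerate}
\item[(i)] \textbf{Outer solution.} System \eqref{limit} has a unique solution in $C([0,T];H^1)$ with
\begin{equation}\label{outer}
\|(c^0,u^0)\|_{\cH^2}+\|(w^0,\nabla w^0)\|+t^{7/8}\|w^0\|_{\cH^2}\le C.
\end{equation}
It also satisfies
\begin{equation}\label{outer2}
\|\nabla\nabla_xw^0\|+\|\nabla_x^2w^0\|_{\Lambda^\alpha}+t^{\alpha/2}[\nabla w^0]_\alpha\le C.
\end{equation}
If $T^*<\infty$, then $\|(n^0,c^0,u^0)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\item[(ii)] \textbf{Boundary layers.} For $j\in\{0,1\}$, $k\ge0$, $\theta>0$ and $y\neq0$,
\begin{equation}\label{layer}
\big\|(y\partial_y)^k\partial_y^j(c^b,u^b)(t,\cdot,y)\big\|_{\Lambda_x^{1+\alpha}}\le C_{k,\theta}\,\delta_t^{1-j}e^{-\theta|y|/\delta_t}.
\end{equation}
\item[(iii)] \textbf{Remainders.} $\|(K,U)\|_X\le C\delta^2$ and $\|\partial_y(K,U)\|_{L^2(\Omega)}\le C\delta^{3/2}$.
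\end{enumerate}
\end{proposition}

Part (i) is proved in Section \ref{s61}, and parts (ii) and (iii) in Section \ref{s4}. By the last assertion of (i), $T^*$ does not depend on $\alpha$, so the restriction $\alpha<\frac12$ costs nothing. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$, assume \eqref{data}, and let $0<T<T^*$. There are $\delta_0,C>0$ such that, for all $\nu,\kappa>0$ with $\nu+\kappa\le\delta_0^2$, system \eqref{CNS} has a unique solution on $[0,T]$. For $0\le t\le T$ it satisfies $\|(n,c,u)\|_{W^{1,\infty}}\le C$ and
\begin{equation}\label{rate}
\big\|(n-n^a,\,c-c^a,\,u-u^a)\big\|_{L^2\cap L^\infty}\le C(\nu+\kappa).
\end{equation}
Moreover,
\begin{equation}\label{rate1}
\|\nabla(\tilde n,\tilde c,\tilde u)\|_2\le C(\nu+\kappa)^{3/4},\qquad
\sqrt\kappa\,\|\nabla(\tilde n,\tilde c)\|_\infty+\sqrt\nu\,\|\nabla\tilde u\|_\infty\le C(\nu+\kappa).
\end{equation}
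\end{theorem}

The rate \eqref{rate} cannot be improved, even away from the wall.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, suppose that one of the following holds:
\begin{enumerate}
\item[(a)] neither $c_{in}$ nor $\curl u_{in}$ is harmonic in $\Omega$;
\item[(b)] $\nu=\kappa$, and $(n_{in},c_{in},u_{in})$ is not identically zero and satisfies the boundary conditions in \eqref{CNS}.
\end{enumerate}
Then there are a compact set $B\subset\Omega$ and $c_*>0$ such that, for $\nu+\kappa$ small,
\[
\sup_{0\le t\le T}\|(\tilde n,\tilde c,\tilde u)\|_{L^1(B)}\ge c_*(\nu+\kappa).
\]
\end{theorem}

By Sobolev embedding, the two theorems give the following for the problem of \cite{LSW}.

\begin{corollary}\label{cor}
Let $d=2$ and $\nu=\kappa=\varepsilon^2$. Let the data belong to $H^s(\Omega)$ with $s>3$, with $u_{in}$ divergence free and tangent to the boundary. For $0<T<T^*$ and $\varepsilon$ small,
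\[
\sup_{0\le t\le T}\Big(\|(\tilde n,\tilde c,\tilde u)\|_{L^2\cap L^\infty}+\varepsilon^{1/2}\|\nabla(\tilde n,\tilde c,\tilde u)\|_2+\varepsilon\|\nabla(\tilde n,\tilde c,\tilde u)\|_\infty\Big)\le C\varepsilon^2.
\]
If the data are nonzero and satisfy the boundary conditions, then $\sup_{t\le T}\|(\tilde n,\tilde c,\tilde u)\|_q$ is comparable to $\varepsilon^2$ for every $2\le q\le\infty$.
\end{corollary}

\begin{remark}[Comparison with the earlier theorem]
The approximate solution of \cite{LSW} also contains the terms $\varepsilon^2(n^{b,2},c^{b,2},u_2^{b,2})(t,x,y/\varepsilon)$. Under the hypotheses of that paper they are of size $\varepsilon^2$ in $L^\infty$ and $\varepsilon^{5/2}$ in $L^2$. So the upper and lower bounds of order $\varepsilon^2$ hold for that approximation as well. Under its stronger hypotheses, \cite{LSW} also estimates time derivatives and higher conormal derivatives of the error. We do not consider those norms.
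\end{remark}

\begin{remark}[How the exponent $3/2$ is passed]
Two obstacles to a better rate are identified in \cite{LSW}. The first is a remainder of amplitude $\varepsilon$ in the cell equation. It is confined to a layer of width $\varepsilon$, so it has size $\varepsilon^2$ in $L^1_y$. This is enough for $w$, whose diffusivity does not vanish. The second is the loss caused by the normal derivative needed for Sobolev embedding. We avoid it by working in $X$, which embeds in $L^\infty$ and in which thin layers cost nothing, by \eqref{crit}. The main point is that both $\PP$ and the evolution operator of $L_\mu$ are bounded on $X$, uniformly in $\mu$.
\end{remark}

\begin{remark}[Regularity of the data]
Take $n_{in}=0$, $u_{in}=0$, and $c_{in}$ compactly supported in $\Omega$, smooth off a point $P_0$, and equal to $|P-P_0|^r$ near $P_0$, where $1<r<2$. Then $c=e^{\kappa t\Delta}c_{in}$ and $c^a=c_{in}$, and the error at $P_0$ is comparable to $(\kappa t)^{r/2}$. Hence the rate $\varepsilon^2$ fails in general for $C^r$ data with $r<2$, and in the plane for $H^s$ data with $s<3$.
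\end{remark}

\begin{remark}[The time interval]
If $T^*<\infty$, then Proposition \ref{app}(i) and lower semicontinuity show that the uniform Lipschitz bound of Theorem \ref{main} cannot hold on $[0,T^*)$. We have not been able to decide whether $T^*=\infty$ when $d=2$. In \eqref{limit} the vorticity is forced by $n^0\partial_xc^0+e^{c^0}\partial_xw^0$, and $c^0$ is transported without diffusion. This is the coupling of the inviscid Boussinesq equations.
\end{remark}

\section{Key estimates and proof of the main results}\label{s3}

\subsection{Key estimates}
For a solution of \eqref{CNS} define
\begin{align*}
\cA(t)&=\|(w,c,u,\nabla_xc,\nabla_xu)\|_\infty+t^{\alpha/2}\|\nabla w\|_\infty,\\
\cN(t)&=\|(w,c,u)\|_{H^1\cap W^{1,\infty}}+[\nabla_x(c,u)]_\alpha+\|\partial_y(c,u)\|_{M_1}+t^{\alpha/2}[\nabla w]_\alpha.
\end{align*}

\begin{proposition}\label{loc}
For fixed $\nu,\kappa>0$, system \eqref{CNS} has a unique solution on a maximal interval $[0,T_{\nu,\kappa})$. On this interval $\cA$ is continuous and $\cN$ is locally bounded. If $T_{\nu,\kappa}<\infty$, then $\cN$ is unbounded.
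\end{proposition}

In the next two propositions, $T<T^*$, $T_1\le T$ and $T_1<T_{\nu,\kappa}$. The constants do not depend on $T_1$, $\nu$ or $\kappa$.

\begin{proposition}\label{unif}
If $\cA\le A$ on $[0,T_1]$, then $\cN\le C(A)$ on $[0,T_1]$.
\end{proposition}

\begin{proposition}\label{stab}
If $\cN\le N$ on $[0,T_1]$, then
\[
\|\tilde w\|_{\Lambda^\gamma}+\|(\tilde n,\tilde c,\tilde u)\|_X\le C(N)\,\delta^2\qquad\text{on }[0,T_1],
\]
and \eqref{rate1} holds on $[0,T_1]$ with a constant $C(N)$.
\end{proposition}

Proposition \ref{loc} is proved in Section \ref{s62}, and the other two in Section \ref{s5}.

\subsection{Proof of Theorem \ref{main}}
Let $\cA^0$ be the quantity $\cA$ for the limit solution, and put $A=2+\sup_{[0,T]}\cA^0$. For $\delta$ small we have $\cA(0)\le A-1$.

Suppose that $\cA\le A$ on $[0,T_1]$. Propositions \ref{unif} and \ref{stab} and \eqref{layer} give $\cN\le C$ and $\|(w-w^0,c-c^0,u-u^0)\|_\infty\le C\delta$ there. Apply the inequality
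\[
\|\partial_if\|_\infty\le C\|f\|_\infty^{\alpha/(1+\alpha)}[\partial_if]_\alpha^{1/(1+\alpha)}
\]
to $c-c^0$ and $u-u^0$ for $i<d$, and to $w-w^0$ for $i\le d$. It yields
\[
\cA\le\cA^0+C\delta^{\alpha/(1+\alpha)}\le A-1\qquad\text{on }[0,T_1]
\]
for $\delta\le\delta_0$, with $\delta_0$ independent of $T_1$. By continuity, $\cA\le A$ and hence $\cN\le C$ on $[0,T]\cap[0,T_{\nu,\kappa})$. Proposition \ref{loc} gives $T_{\nu,\kappa}>T$, and Proposition \ref{stab} gives \eqref{rate} and \eqref{rate1}. \qed

\subsection{Proof of Theorem \ref{sharp}}
For a compact set $B\subset\Omega$ let
\[
D_B=\sup_{t\le T}\|(n-n^0,c-c^0,u-u^0)\|_{L^1(B)}.
\]
By \eqref{layer} the correctors are exponentially small on $B$ as $\delta\to0$. It therefore suffices to prove $\delta^2\le CD_B$ for some $B$.

For $\varphi\in C_c^\infty((0,T)\times\Omega)$, the two oxygen equations give
\[
\kappa\iint c\,\Delta\varphi=\iint\Big((nc-n^0c^0)\varphi-(c-c^0)\partial_t\varphi-(cu-c^0u^0)\cdot\nabla\varphi\Big).
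\]
The solutions are uniformly bounded, so $\kappa|\iint c^0\Delta\varphi|\le C_\varphi D_B$ if $B$ contains the spatial support of $\varphi$. Thus $\kappa\le CD_B$ unless $\Delta c^0\equiv0$ in $(0,T)\times\Omega$. Testing the momentum equations with the divergence-free fields $\partial_j\varphi\,e_i-\partial_i\varphi\,e_j$ shows in the same way that $\nu\le CD_B$ unless $\Delta\curl u^0\equiv0$. By continuity at $t=0$, this settles case (a).

In case (b) it remains to show that the data vanish if both $c^0$ and $\curl u^0$ are harmonic for all $t\le T$. By reflection, a harmonic function in $L^2(\Omega)$ with zero Dirichlet or Neumann data is zero. Hence $c_{in}=0$.

Let $\omega_{ij}=\partial_iu_{in,j}-\partial_ju_{in,i}$. For $j<d$, $\omega_{dj}$ vanishes on the boundary, so $\omega_{dj}=0$. Then $\partial_y\omega_{ij}=\partial_i\omega_{dj}-\partial_j\omega_{di}=0$, so $\omega=0$ and $u_{in}=0$.

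It follows that $t^{-1}\curl u^0(t)\to\curl(n_{in}e_d)$ in distributions on $\Omega$ as $t\to0$. So $\nabla_xn_{in}$ is harmonic. It has zero Neumann data, so $\nabla_xn_{in}=0$ and $n_{in}=0$. \qed

\section{Construction of the approximate solution}\label{s4}

\subsection{The boundary layers}
\begin{proof}[Proof of Proposition \ref{app}(ii)]
Let $\Xi(t,a)$ be the flow of $\ov{u^{0\prime}}$ on $\R^{d-1}$, and put
\[
\Gamma(t,a)=\exp\int_0^t\ov{\partial_yu^0_d}(s,\Xi(s,a))\,ds.
\]
By \eqref{outer}, $(\nabla\Xi)^{\pm1}$ and $\Gamma^{\pm1}$ are bounded in $C^{1,\alpha}$. We use the variables $(a,\eta)$ given by $x=\Xi(t,a)$ and $y=\Gamma(t,a)\eta$. The family of bounds \eqref{layer}, taken over all $k$ and $\theta$, is invariant under this change of variables. Indeed, each derivative or increment of $\Gamma$ comes with one operator $\eta\partial_\eta$, and a supremum over $\eta$ comparable to $y$ costs one more.

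In the new variables each equation of \eqref{BL} has the form
\[
\partial_tf+b(t,a)f-\mu\Gamma^{-2}\partial_\eta^2f=h,\qquad\partial_\eta f|_{\eta=0^+}=-g,\qquad f|_{t=0}=0,
\]
with $\mu\in\{\nu,\kappa\}$. By \eqref{outer} and \eqref{outer2}, the matrix $b$ is bounded in $C^{1,\alpha}$ and $g$ is bounded in $\Lambda_x^{1+\alpha}$. Let $E(t,s,a)$ be the fundamental matrix of $\partial_t+b$, and set
\[
\ell=\sqrt{\mu(t-s)},\qquad\varrho=\frac1{t-s}\int_s^t\Gamma^{-2}\,dt',\qquad G=\frac{E}{\sqrt{4\pi\varrho}\,\ell}\exp\Big(-\frac{\eta^2}{4\varrho\ell^2}\Big).
\]
The solution is
\[
f(t)=\int_0^t2\mu\,G\,\Gamma^{-2}(s)g(s)\,ds+\int_0^tG*_\eta h(s)\,ds.
\]
Since $E$ and $\varrho^{\pm1}$ are bounded in $C^{1,\alpha}$, there is $c_0>0$ such that
\begin{equation}\label{G}
\|(\eta\partial_\eta)^k\partial_\eta^jG\|_{C_a^{1,\alpha}}\le C_k\,\ell^{-1}\big(|\eta|/\ell^2\big)^je^{-2c_0\eta^2/\ell^2},\qquad j=0,1.
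\end{equation}
We have $\mu\,|ds|=2\ell\,|d\ell|$ and $\ell\le\delta_t$. So the first integral contributes at most
\[
C_k\int_0^{\delta_t}\big(|\eta|/\ell^2\big)^je^{-2c_0\eta^2/\ell^2}\,d\ell\le C_k\,\delta_t^{1-j}e^{-c_0\eta^2/\delta_t^2}
\]
to the left side of \eqref{layer}. This proves the claim for $u^b$, for which $h=0$.

For $c^b$ we have $h=-u^b\cdot\nabla\ov{c^0}$. For $s\le t$, the function $h(s)$ obeys the bounds \eqref{layer} with $\delta_t$, since $\delta_s\le\delta_t$. Convolution with $G$ preserves these bounds. To see this, use
\[
\partial_\eta(G*h)=G*\partial_\eta h,\qquad\eta\partial_\eta(G*h)=(G+\eta\partial_\eta G)*h+G*(\eta\partial_\eta h),
\]
and note that \eqref{G} gives $\int e^{\theta|\eta|/\delta_t}\|(\eta\partial_\eta)^kG\|_{C_a^{1,\alpha}}\,d\eta\le C_{k,\theta}$.
\end{proof}

Below, $f$ stands for $c$ or $u$. By \eqref{crit} and \eqref{layer},
\begin{equation}\label{sizes}
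\begin{gathered}
\partial_yf^b,\ \nabla_x\partial_yf^b=O(1),\qquad f^b,\ \nabla_xf^b,\ y\partial_yf^b=O(\delta),\\
yf^b,\ y\nabla_xf^b,\ y^2\partial_yf^b=O(\delta^2t).
\end{gathered}
\end{equation}
Their $L^2$ norms are smaller by a further factor $\delta^{1/2}$. Taking $\theta=\sqrt T$, we may replace the exponential in \eqref{layer} by $e^{-|y|/\delta}$.

\subsection{Combination of the outer and inner solutions}
\begin{proof}[Proof of Proposition \ref{app}(iii)]
By \eqref{jump} and the boundary conditions in \eqref{BL}, the singular parts of $\partial_y^2f^0$ and $\partial_y^2f^b$ cancel. Inserting \eqref{limit} and \eqref{BL} into \eqref{KU} gives
\begin{align*}
K&=(u^0-u^\flat)\cdot\nabla c^b+u^b\cdot\nabla(c^a-\ov{c^0})+(n^0-\ov{n^0})c^b+\ov{n^0}(c^a-\ov{c^0})c^b-\kappa\{\partial_y^2c^0\},\\
U&=(u^0-u^\flat)\cdot\nabla u^b+u^b\cdot\nabla(u^a-\ov{u^0})-\nu\{\partial_y^2u^0\}.
\end{align*}
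The operator $u^b\cdot\nabla$ contains only $x$-derivatives. By Taylor's formula,
\[
\frac{f^0-\ov{f^0}}y,\qquad\frac{\nabla_x(f^0-\ov{f^0})}y,\qquad\frac{u^0_d-u^\flat_d}{y^2},\qquad t^{\alpha/2}\,\frac{n^0-\ov{n^0}}y
\]
are bounded in $C^\alpha(\ov\Omega)$. With \eqref{sizes}, every term of $K$ and $U$ is $O(\delta^2)$.

The $y$-derivative of the last term of $K$ or $U$ is at most $C\delta^2$ in $L^2(\Omega)$, since $f^0\in H^3$. The $y$-derivatives of the other terms are bounded pointwise by
\[
C\sum_{f=c,u}\big(|f^b|+|\nabla_xf^b|+(|y|+\delta)|\partial_yf^b|+|y\partial_y\nabla_xf^b|+|y^2\partial_y^2f^b|\big).
\]
By \eqref{layer}, this has $L^2$ norm at most $C\delta^{3/2}$.
\end{proof}

We have no bound for $\Delta_xf^b$, so we smooth the approximate solution in $x$. Let $\phi\in C_c^\infty(\R^{d-1})$ be even with integral $1$, and put
\[
\tau_hg(x,y)=g(x+\delta h,y),\qquad Jg=\int\phi(h)\,\tau_hg\,dh.
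\]

\begin{lemma}\label{moll}
For $f=c,u$ we have $(1-J)f^a=O(\delta^2)$, $\nabla(1-J)f^a=O(\delta)$ and $\nabla Jf^a=O(1)$. The functions $\hat c=c-Jc^a$ and $\hat u=u-Ju^a$ satisfy
\begin{equation}\label{errJ}
\begin{aligned}
L_\kappa\hat c&=-\tilde u\cdot\nabla Jc^a-(\tilde nc+n^a\tilde c)+O(\delta^2),\\
L_\nu\hat u&=-\tilde u\cdot\nabla Ju^a+\Pi+O(\delta^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $g=g_0+g_1$ with $\nabla_x^2g_0=O(1)$ and $\nabla_xg_1=O(\delta)$. Since $\phi$ is even and $X$ is invariant under $\tau_h$,
\begin{equation}\label{J}
(1-J)g=O(\delta^2),\qquad\Delta_xJg=O(1).
\end{equation}
By \eqref{outer}, \eqref{outer2} and \eqref{sizes}, this applies to $c^a$, to $u^a$ and to $n^ac^a=n^0c^0+(n^0+\ov{n^0}c^a)c^b$. It also applies to $\QQ(u^0\cdot\nabla u^0)+\PP(\sigma n^0e_d)$. Indeed, $\partial_i\QQ(u^0\cdot\nabla u^0)=2\QQ(\partial_iu^0\cdot\nabla u^0)$ by \eqref{sym}, and $\PP$ and $\QQ$ are bounded on $X$ by Lemma \ref{leray} below. The bounds on $\nabla(1-J)f^a$ and $\nabla Jf^a$ follow from $\nabla f^a,\nabla_x\nabla f^a=O(1)$.

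Apply $J$ to \eqref{KU} and subtract the result from \eqref{ref}. By \eqref{J} and Proposition \ref{app}(iii), we obtain \eqref{errJ} once we show that the commutator
\[
[J,u^a\cdot\nabla]f^a=\int\phi(h)\,(\tau_hu^a-u^a)\cdot\tau_h\nabla f^a\,dh
\]
is $O(\delta^2)$; compare \cite{CET}. We split the integrand into three parts.

First, $\tau_hu^b-u^b=O(\delta^2)$ and $\nabla f^a=O(1)$. Second, $\tau_hu^{0\prime}-u^{0\prime}$ and $(\tau_hu^0_d-u^0_d)/y$ have norm at most $C\delta$ in $C^\alpha(\ov\Omega)$. By \eqref{sizes} this gives $(\tau_hu^0-u^0)\cdot\tau_h\nabla f^b=O(\delta^2)$. Third,
\[
(\tau_hu^0-u^0)\cdot\tau_h\nabla f^0=\delta\,(h\cdot\nabla_xu^0)\cdot\nabla f^0+O(\delta^2),
\]
and the term linear in $h$ integrates to zero.
\end{proof}

\section{A priori estimates}\label{s5}

We use Gronwall's lemma in the following form. Let $g\ge0$ be bounded and satisfy $g(t)\le a+\int_0^tk(t,s)g(s)\,ds$, where $k(t,\cdot)$ is bounded in $L^r(0,t)$ for some $r>1$. Then $g\le Ca$. This follows from H\"older's inequality and the usual lemma applied to $g^{r/(r-1)}$.

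\subsection{Some linear lemmas}

\begin{lemma}\label{td}
Let $v$ be a bounded divergence-free field on $[0,T]\times\R^d$ with $\|\nabla v\|_\infty\le A$ and $v_d|_{y=0}=0$. Let $S=S(t,s)$ be the evolution operator of $\partial_t+v\cdot\nabla-\mu\Delta$, where $\mu>0$. The following bounds hold with constants depending only on $d$, $\alpha$, $A$ and $T$.
\begin{enumerate}
\item[(a)] $S$ is a contraction on $L^2$ and $L^\infty$, and is bounded on $\Lambda^\alpha$ and on $M_\lambda$.
\item[(b)] $\|\nabla Sg\|_\infty\le C\min\{\|\nabla g\|_\infty,\ (\mu(t-s))^{-1/2}\|g\|_\infty\}$.
\item[(c)] If also $[\partial_yv_d]_\alpha\le A$, then $S$ is bounded on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contraction properties are classical. Put $\tau=t-s$. By the Feynman--Kac formula, $Sg(P)=\EE\,g(Z_\tau(P))$, where
\[
Z_r(P)=P-\int_0^rv(t-r',Z_{r'}(P))\,dr'+\sqrt{2\mu}\,W_r
\]
and the same Brownian motion $W$ is used for all $P$. Gronwall's lemma gives
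\begin{equation}\label{flow}
|Z_r(P)-Z_r(Q)|\le C|P-Q|.
\end{equation}
This proves the bound on $\Lambda^\alpha$ and the first bound in (b). The second bound in (b) is Bernstein's estimate. After smoothing $v$ and $g$, the function $(Sg)^2+2\mu\tau e^{-2A\tau}|\nabla Sg|^2$ is a subsolution, so it is at most $\|g\|_\infty^2$.

Let $Y_r$ be the last component of $Z_r$. Put $Y^*=\sup_{r\le\tau}|Y_r(P)|$ and $\ell=|y_P|+\sqrt{\mu\tau}$. We claim that
\begin{equation}\label{mom}
\EE\,(Y^*)^{2\alpha}\le C\ell^{2\alpha},\qquad\EE\,|Y_\tau(P)|^{-2\alpha}\le C\ell^{-2\alpha}.
\end{equation}
Since $|v_d|\le A|y|$, we have $Y^*\le C(|y_P|+\sqrt\mu\sup_{r\le\tau}|W_r|)$, which gives the first bound.

For the second, let $\xi$ be a standard Gaussian variable, let $\eta>0$, and set
\[
h(r,y)=\EE\big((e^{-Ar}y+\varsigma_r\xi)^2+\eta^2\big)^{-\alpha},\qquad\varsigma_r^2=\mu(1-e^{-2Ar})/A.
\]
Then $h_r=\mu h_{yy}-Ayh_y$. Also $yh_y\le0$, because a convolution of even functions that decrease in $|y|$ is again such a function. By It\^o's formula, $h(\tau-r,Y_r)$ has drift $(Ay-v_d)h_y\le0$. Hence
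\[
\EE\,(Y_\tau(P)^2+\eta^2)^{-\alpha}\le h(\tau,y_P)\le\EE\,|e^{-A\tau}y_P+\varsigma_\tau\xi|^{-2\alpha}\le C\ell^{-2\alpha},
\]
where the last step uses $2\alpha<1$. Letting $\eta\to0$ proves \eqref{mom}.

Now label the points so that $|y_Q|\le|y_P|$. Then $m\le2\ell$. By \eqref{flow} and \eqref{mom},
\[
|Sg(P)-Sg(Q)|\le C\|g\|_{M_\lambda}|P-Q|^\alpha\big(\lambda+\EE|Y_\tau(P)|^{-\alpha}\big)\le C\|g\|_{M_\lambda}|P-Q|^\alpha(\lambda+m^{-\alpha}).
\]
This completes (a).

Under the hypothesis of (c), $v_d/y=\int_0^1\partial_yv_d(x,\theta y)\,d\theta$ is bounded in $C^\alpha$. Therefore
\[
|v_d(Z_r(P))-v_d(Z_r(Q))|\le A|Y_r(P)-Y_r(Q)|+CY^*|P-Q|^\alpha,
\]
and so $|Y_\tau(P)-Y_\tau(Q)|\le C(|y_P-y_Q|+Y^*|P-Q|^\alpha)$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\[
\EE\Big(\frac{|Y_\tau(P)-Y_\tau(Q)|}{|Y_\tau(P)|}\Big)^\alpha\le C\Big(\frac{|y_P-y_Q|}m\Big)^\alpha+C|P-Q|^{\alpha^2}.
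\]
Since $\gamma=\alpha^2$, this and \eqref{flow} prove (c).
\end{proof}

\begin{lemma}\label{prod}
Let $0<\beta\le\alpha$, and let $h\in\Lambda^\beta$ vanish on $\{y=0\}$. Then
\[
\|hg\|_{\Lambda^\beta}\le C\big(\|h\|_{\Lambda^\beta}+\lambda\|h\|_\infty\big)\|g\|_{M_\lambda}.
\]
\end{lemma}

\begin{proof}
Since $\min\{1,a\}\le a^{\beta/\alpha}$, we have $|g(P)-g(Q)|\le C\|g\|_{M_\lambda}(\lambda+m^{-\beta})|P-Q|^\beta$. Multiply by $|h(P)|\le\min\{\|h\|_\infty,[h]_\beta m^\beta\}$ and add $|g(Q)||h(P)-h(Q)|$.
\end{proof}

From $\partial_y^2\Delta^{-1}=1-\Delta_x\Delta^{-1}$ we obtain
\begin{equation}\label{PQ}
\QQ g=g_de_d+\cR g,\qquad\PP g=(g',0)-\cR g,
\end{equation}
where the entries of $\cR$ are linear combinations of operators $\partial_i\partial_j\Delta^{-1}$ with $i<d$. Part (a) of the next lemma is a known partial Schauder estimate; see \cite{Fi,DK}. We include its short proof.

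\begin{lemma}\label{leray}
\textup{(a)} For $0<\beta<1$,
\[
\|\cR g\|_{\Lambda^\beta}\le C\Big(\|g\|_2+\sup_y[g(\cdot,y)]_\beta\Big).
\]
In particular, $\PP$ and $\QQ$ are bounded on $\Lambda^\alpha$ and on $X$, and $\|z_d\|_{\Lambda^\gamma}\le C\|z\|_X$ if $\nabla\cdot z=0$.

\textup{(b)} If $\|g(\cdot,y)\|_{\Lambda_x^{1+\alpha}}\le\delta e^{-|y|/\delta}$ for all $y\ne0$, then $\|\cR g\|_X\le C\delta^2$.
\end{lemma}

\begin{proof}
It suffices to treat $R=\partial_i\partial_j\Delta^{-1}$ with $i<d$.

(a) The low frequencies of $Rg$ and its $L^2$ norm are controlled by $\|g\|_2$. For $k\ge0$, the $k$-th Littlewood--Paley block of $Rg$ is $2^{kd}\Theta(2^k\cdot)*g$, with a fixed Schwartz function $\Theta$. The Fourier transform of $\Theta$ vanishes when the tangential frequency is zero, so $\int\Theta(x,y)\,dx=0$ for every $y$. Hence the block is bounded by $C2^{-k\beta}\sup_y[g(\cdot,y)]_\beta$, which proves the estimate. The consequences follow from \eqref{PQ}, since $z=\PP z$ gives $z_d=-(\cR z)_d$.

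(b) Taking the Fourier transform in $x$ gives
\[
Rg(\cdot,y)=\frac12\int_\R\epsilon(y-y')\,e^{-|y-y'||D_x|}h(\cdot,y')\,dy'.
\]
Here $\epsilon=\sgn$ and $h=\partial_ig$ if $j=d$, while $\epsilon=1$ and $h=-\partial_i\partial_j|D_x|^{-1}g$ if $j<d$.

For fixed $y'$, the function $e^{-|y-y'||D_x|}h(\cdot,y')$ of $(x,y)$ has $\Lambda^\alpha$ norm at most $C\delta e^{-|y'|/\delta}$. For the $L^2$ part this is Plancherel's theorem. For the H\"older part, the Riesz transforms are bounded on $\Lambda_x^\alpha$ and the Poisson extension preserves $C^\alpha$. Hence $\|Rg\|\le C\delta^2$ and
\[
|Rg(P)-Rg(Q)|\le C\delta^2|P-Q|^\alpha+C\delta\Big|\int_{y_P}^{y_Q}e^{-|y'|/\delta}\,dy'\Big|.
\]
The last integral is at most $C\delta|y_P-y_Q|/m$. This is clear if $|y_P-y_Q|\ge m/3$. Otherwise $|y'|\ge m/3$ on the interval of integration, and $e^{-m/(3\delta)}\le C\delta/m$.
\end{proof}

\subsection{Uniform estimates}
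As in the conormal theory \cite{MR} and in the theory of viscous vortex patches \cite{Da}, we treat tangential and normal derivatives differently.

\begin{proof}[Proof of Proposition \ref{unif}]
Constants may depend on $A$. For $i<d$, \eqref{ref} and \eqref{sym} give
\begin{equation}\label{tan}
\begin{aligned}
L_\kappa\partial_ic&=-\partial_iu\cdot\nabla c-\partial_i(nc),\\
L_\nu\partial_iu&=(2\QQ-1)(\partial_iu\cdot\nabla u)+\PP(\sigma\partial_in\,e_d).
\end{aligned}
\end{equation}
Let $\zeta=\partial_yu'-\nabla_xu_d$ and $\psi=(\zeta,\partial_yc)$. Then
\begin{equation}\label{nor}
\begin{aligned}
L_\nu\zeta_i&=\partial_iu\cdot\nabla u_d-\partial_yu\cdot\nabla u_i-\sigma\partial_in,\\
L_\kappa\partial_yc&=-\partial_yu\cdot\nabla c-\partial_y(nc).
\end{aligned}
\end{equation}
Substitute $\partial_yu'=\zeta+\nabla_xu_d$, $\partial_yu_d=-\nabla_x\cdot u'$ and $\nabla n=e^{\chi c}\nabla w+\chi n\nabla c$. The right side of \eqref{nor} takes the form
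\begin{equation}\label{affine}
G_1\psi+G_2\nabla w+G_3,
\end{equation}
where the $G_k$ are smooth functions of $(\sigma,w,c,\nabla_xc,\nabla_xu)$, uniformly in $\kappa$.

\textbf{Step 1. Lipschitz and $H^1$ bounds.}
By \eqref{affine} and the maximum principle,
\[
\|\psi(t)\|_\infty\le C+C\int_0^t\big(\|\psi\|_\infty+s^{-\alpha/2}\big)\,ds.
\]
Hence $\|\nabla(c,u)\|_\infty\le C$, and so $\|F_\kappa\|_\infty\le Ct^{-\alpha/2}$. Duhamel's formula for $w$ gives $\|\nabla w\|_\infty\le C$. Then $F_\kappa$ is bounded, and the same formula gives $[\nabla w]_\alpha\le Ct^{-\alpha/2}$.

The right sides of \eqref{ref}, \eqref{tan} and \eqref{nor} are now bounded in $L^2$ by $Ce(t)$, where $e=\|(w,c,u)\|_{H^1}$. Thus $e(t)\le C+C\int_0^t(t-s)^{-1/2}e(s)\,ds$, and $e\le C$.

\textbf{Step 2. Normal derivatives.}
Let
\[
H(t)=1+\sup_{s\le t}\|\nabla_x(c,u)(s)\|_{\Lambda^\alpha}.
\]
Fix $t$ and take $\lambda=H(t)$. Since $\|g\|_{M_\lambda}\le\|g\|_\infty+\lambda^{-1}[g]_\alpha$, we have $\|G_k(s)\|_{M_\lambda}\le C$ and $\|\nabla w(s)\|_{M_\lambda}\le Cs^{-\alpha/2}$ for $s\le t$. Also $\psi(0)$ is $\sigma$ times a function in $C^\alpha(\R^d)$. Lemma \ref{td}(a) and Gronwall's lemma give $\|\psi(t)\|_{M_\lambda}\le C$, with $C$ independent of $\lambda$. Therefore
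\begin{equation}\label{MH}
\|\partial_y(c,u)(t)\|_{M_{H(t)}}\le C.
\end{equation}

\textbf{Step 3. Tangential derivatives.}
For $f=c,u$ write
\[
\partial_iu\cdot\nabla f=\partial_iu'\cdot\nabla_xf+\partial_iu_d\,\partial_yf.
\]
The first term has $\Lambda^\alpha$ norm at most $CH$. So has the second, by Lemma \ref{prod} and \eqref{MH}, because $\partial_iu_d$ vanishes on $\{y=0\}$. Next, $\partial_in$ and $\partial_i(nc)$ are bounded in $\Lambda^\alpha$ by $C(H+t^{-\alpha/2})$. By Lemma \ref{leray}(a), the same bound holds for $\PP(\sigma\partial_in\,e_d)=-\cR(\sigma\partial_in\,e_d)$.

Applying Lemma \ref{td}(a) to \eqref{tan} gives $H(t)\le C+C\int_0^tH\,ds$. Hence $H\le C$. Since $\|\cdot\|_{M_1}\le\lambda\|\cdot\|_{M_\lambda}$, \eqref{MH} completes the proof.
\end{proof}

\subsection{Estimates of the error}

\begin{proof}[Proof of Proposition \ref{stab}]
Constants may depend on $N$. The function
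\[
\cE(t)=\delta^2+\|\tilde w\|_{\Lambda^\gamma}+\|(\tilde c,\tilde u)\|_X
\]
is bounded by a constant. The last two terms of \eqref{tn} are $O(\delta^2)$, as in the proof of Proposition \ref{app}(iii). Since $X$ is an algebra, \eqref{tn} gives $\tilde n=O(\cE)$.

\textbf{Step 1. Buoyancy and pressure.}
We show that $\Pi=O(\cE)$. By \eqref{PQ}, \eqref{layer} and Lemma \ref{leray},
\[
\PP(\sigma(n-n^0)e_d)=\PP(\sigma\tilde ne_d)-\cR(\sigma\ov{n^0}c^be_d)=O(\cE).
\]
Let $V=\PP u^b=u^b-\cR u^b$. Lemma \ref{leray} and \eqref{sizes} give
\[
V-u^b=O(\delta^2),\qquad\nabla_xV=\PP\nabla_xu^b=O(\delta),\qquad\partial_yV=\PP\partial_yu^b=O(1).
\]
The field $z=u-u^0-V=\tilde u+O(\delta^2)$ is divergence free, and $z_d$ is odd. Hence $\|z_d\|_{\Lambda^\gamma}\le C\cE$ and $z_d|_{y=0}=0$. By \eqref{sym},
\[
\QQ(u\cdot\nabla u-u^0\cdot\nabla u^0)=\QQ\big(z\cdot\nabla(u+u^0+V)\big)+\QQ\big(V\cdot\nabla(2u^0+V)\big).
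\]
In the first term, $\nabla u^0$, $\nabla V$ and $\nabla_xu$ are $O(1)$, and $z_d\partial_yu=O(\cE)$ by Lemma \ref{prod}. So this term is $O(\cE)$. In the second term, \eqref{sizes} gives
\[
V\cdot\nabla(2u^0+V)=2u^b\cdot\nabla\ov{u^0}+O(\delta^2).
\]
The last component of $u^b\cdot\nabla\ov{u^0}$ is zero. Hence $\QQ(u^b\cdot\nabla\ov{u^0})=\cR(u^b\cdot\nabla\ov{u^0})$, which is $O(\delta^2)$ by Lemma \ref{leray}(b).

\textbf{Step 2. Oxygen and velocity.}
By Step 1 and Lemma \ref{moll}, the right sides of \eqref{errJ} are $O(\cE)$. The functions $\hat c,\hat u$ differ from $\tilde c,\tilde u$ by $O(\delta^2)$, and $\tilde c,\tilde u$ vanish at $t=0$. Lemma \ref{td}(c) applies because $\partial_yu_d=-\nabla_x\cdot u'$. Thus
\begin{equation}\label{cu}
\|(\tilde c,\tilde u)(t)\|_X\le C\delta^2+C\int_0^t\cE\,ds.
\end{equation}

\textbf{Step 3. The cell density.}
Write $w=w_1+w_2$, where
\[
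w_2=\kappa\chi^2\int_0^te^{(t-s)\Delta}(w|\nabla c|^2)\,ds,\qquad\|(w_2,\nabla w_2)\|\le C\kappa.
\]
The source in the heat equation for $w_1$ is bounded in $\Lambda^\alpha$ by $Ct^{-\alpha/2}$. For the product $\partial_yw\,\partial_yc$ this follows from Lemma \ref{prod}, since $\partial_yw$ is odd. As $w_1(0)$ is Lipschitz,
\[
\|\nabla^2w_1(t)\|_\infty\le Ct^{-1/2}+C\int_0^t(t-s)^{\alpha/2-1}s^{-\alpha/2}\,ds\le Ct^{-1/2}.
\]
Since $w_1$ is even, it follows that $|\partial_yw_1|\le Ct^{-1/2}|y|$.

We have $\|F_\kappa(w,c,u)-F_0(w,c,u)\|\le C\kappa$. Subtracting the equations for $w$ and $w^0$ gives
\begin{equation}\label{tw}
(\partial_t-\Delta)\tilde w=(\nabla c^0-u^0)\cdot\nabla\tilde w+\nabla\tilde c\cdot\nabla w_1+r_1+r_2,
\end{equation}
where
\begin{align*}
r_1&=(F_\kappa-F_0)(w,c,u)+\nabla(c-c^0)\cdot\nabla w_2-\tilde u\cdot\nabla w+ce^cw^2-c^ae^{c^a}(w^0)^2,\\
r_2&=\nabla c^b\cdot\nabla w_1-u^b\cdot\nabla w+\big(c^ae^{c^a}-c^0e^{c^0}\big)(w^0)^2.
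\end{align*}
Here $|r_2|\le C(|c^b|+|\nabla_xc^b|+|u^b|+t^{-1/2}|y\partial_yc^b|)$. With \eqref{layer}, we obtain
\begin{equation}\label{r}
\|r_1\|\le C\cE,\qquad\|r_2(\cdot,y)\|_{L^2_x\cap L^\infty_x}\le C\delta e^{-|y|/\delta}.
\end{equation}
By \eqref{jump}, the first two terms on the right of \eqref{tw} equal
\[
\nabla\cdot\big(\tilde w(\nabla c^0-u^0)+\tilde c\nabla w_1\big)-\tilde w\{\Delta c^0\}-\tilde c\,\Delta w_1-2\,\ov{\tilde w\,\partial_yc^0}\,dS.
\]
For $0<\tau\le T$, the heat kernel satisfies
\begin{gather*}
\|e^{\tau\Delta}g\|_{\Lambda^\gamma}\le C\tau^{-\gamma/2}\|g\|,\qquad
\|e^{\tau\Delta}\nabla g\|_{\Lambda^\gamma}\le C\tau^{-(1+\gamma)/2}\|g\|,\\
\|e^{\tau\Delta}(h\,dS)\|_{\Lambda^\gamma}\le C\tau^{-(1+\gamma)/2}\|h\|_{L^2_x\cap L^\infty_x}.
\end{gather*}
Integrating the last bound over the hyperplanes $y=\mathrm{const}$ gives $\|e^{\tau\Delta}r_2\|_{\Lambda^\gamma}\le C\tau^{-(1+\gamma)/2}\delta^2$. Also $\|\tilde w(0)\|_{H^1\cap W^{1,\infty}}\le C\kappa$. Duhamel's formula and \eqref{cu} now give
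\[
\cE(t)\le C\delta^2+C\int_0^t\Big((t-s)^{-(1+\gamma)/2}+(t-s)^{-\gamma/2}s^{-1/2}\Big)\cE(s)\,ds.
\]
The kernel is bounded in $L^{3/2}(0,t)$, because $\gamma<\frac14$. Hence $\cE\le C\delta^2$, which is the first assertion.

\textbf{Step 4. Gradients in $L^\infty$.}
Let $q\in\{2,\infty\}$. By \eqref{r}, the right side of \eqref{tw} is bounded in $L^q$ by $C(\|\nabla(\tilde w,\tilde c)\|_q+\delta^{1+1/q})$. Differentiating \eqref{tn} gives the same bound for $\nabla\tilde n$. Duhamel's formula and Gronwall's lemma then yield
\begin{equation}\label{gn}
\|\nabla(\tilde w,\tilde n)(t)\|_q\le C\Big(\delta^{1+1/q}+\sup_{s\le t}\|\nabla\tilde c(s)\|_q\Big).
\end{equation}
The right sides of \eqref{errJ} are now at most $C\delta^2$ in $L^\infty$. Lemmas \ref{moll} and \ref{td}(b) give
\[
\|\nabla\tilde c\|_\infty\le C\delta+C\delta^2\kappa^{-1/2},\qquad\|\nabla\tilde u\|_\infty\le C\delta+C\delta^2\nu^{-1/2}.
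\]
With \eqref{gn}, this proves the second bound in \eqref{rate1}.

\textbf{Step 5. Gradients in $L^2$.}
Let $\cE_1(t)=\delta^{3/2}+\sup_{s\le t}\|\nabla(\tilde c,\tilde u)\|_2$. Let $(f,\mu)$ be $(c,\kappa)$ or $(u,\nu)$, and let $i<d$. Recall that $f^b$, $\nabla_xf^b$ and $y\partial_yf^b$ have $L^2$ norm at most $C\delta^{3/2}$. Since $|\partial_iu^0_d|\le C|y|$, the function
\[
I_f=\partial_iu\cdot\nabla f-\partial_iu^0\cdot\nabla f^0=\partial_i(u-u^0)\cdot\nabla f+\partial_iu^0\cdot\nabla(\tilde f+f^b)
\]
satisfies $\|I_f\|_2\le C\cE_1$. By \eqref{gn}, the same bound holds for $\partial_i(n-n^0)$, for $\partial_i(nc-n^0c^0)$, and for
\[
\partial_i\Pi=2\QQ I_u+\PP(\sigma\partial_i(n-n^0)e_d).
\]
Put $g=\partial_i(f-f^0)$. Then
\[
L_\mu g=\Phi-I_f-(u-u^0)\cdot\nabla\partial_if^0+\mu\Delta\partial_if^0,
\]
where $\Phi=-\partial_i(nc-n^0c^0)$ or $\Phi=\partial_i\Pi$, respectively. By \eqref{jump}, the right side is a function of $L^2$ norm at most $C\cE_1$ plus a term $\mu h\,dS$ with $\|h\|_{L^2_x}\le C$. In the energy estimate, the latter contributes at most
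\[
C\mu\|g\|_2^{1/2}\|\nabla g\|_2^{1/2}\le\mu\|\nabla g\|_2^2+\|g\|_2^2+C\mu^{3/2}.
\]
Since $g(0)=0$, we get $\|g(t)\|_2^2\le C\int_0^t\cE_1^2\,ds$. This controls $\nabla_x(\tilde c,\tilde u)$ up to $C\delta^{3/2}$. It also controls $\partial_y\tilde u_d=-\nabla_x\cdot(u-u^0)'$.

It remains to estimate $\partial_y\tilde f$ for $f=c$ and $f=u_i$, $i<d$. We apply $\partial_y$ to the corresponding equations in \eqref{err}. All their terms are even, so no singular part appears. The terms are bounded as follows.
\begin{itemize}
\item We have $\partial_y\Pi_i=\partial_i(\Pi_d-\sigma(n-n^0))$, because $\Pi-\sigma(n-n^0)e_d$ is a gradient. So $\|\partial_y\Pi_i\|_2\le C\cE_1$.
\item The same bound holds for $\partial_y(\tilde nc+n^a\tilde c)$, $\partial_yK$, $\partial_yU_i$ and $\mu\Delta_x\partial_yf^0$, by \eqref{gn} and Proposition \ref{app}.
\item It also holds for $\partial_y(\tilde u\cdot\nabla f^a)$. The only unbounded coefficient occurs in $\tilde u_d\partial_y^2f^b=(\tilde u_d/y)\,y\partial_y^2f^b$, and Hardy's inequality applies to this term.
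\item After an integration by parts in $x$, the term $\mu\Delta_x\partial_yf^b$ contributes at most $\mu\|\nabla_x\partial_yf^b\|_2^2\le C\delta^3$ to the energy estimate.
\end{itemize}
Altogether, $\cE_1(t)^2\le C\delta^3+C\int_0^t\cE_1^2\,ds$. Hence $\cE_1\le C\delta^{3/2}$. With \eqref{gn}, this is the first bound in \eqref{rate1}.
\end{proof}

\section{Appendix}

\subsection{Local well-posedness of the limit system}\label{s61}
\begin{proof}[Proof of Proposition \ref{app}(i)]
We drop the superscript $0$ and work on $\Omega$. Thus $e^{t\Delta}$ is the Neumann heat semigroup, $\PP$ is the Leray projector of $\Omega$, and $\QQ=1-\PP$. These agree with the operators on $\R^d$ under reflection. The boundary condition for $n$ reads $\partial_yw=0$.

\textbf{Step 1. Linear and product estimates.}
The even extension of a function in $\cH^1$ belongs to $H^{5/4}\cap W^{1,\infty}(\R^d)$. Hence, for bounded $t$,
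\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{\cH^2}\le Ct^{-7/8}\|g\|_{\cH^1}.
\end{equation}
No boundary condition on $g$ is needed here.

Let $u$ be divergence free and tangent to the boundary, and let $\partial_tg+u\cdot\nabla g=h$. The classical transport estimate (see \cite[Chapter 3]{BCD}) is
\begin{equation}\label{tr}
\|g(t)\|_{\cH^2}\le C\|g(0)\|_{\cH^2}+C\int_0^t\big(\|h\|_{\cH^2}+\|u\|_{W^{1,\infty}}\|g\|_{\cH^2}+\|u\|_{\cH^2}\|g\|_{W^{1,\infty}}\big)\,ds.
\end{equation}
By Sobolev and Schauder regularity for the Neumann problem, $\PP$ is bounded on $H^1$ and on $\cH^2$. Moreover, $\QQ(u\cdot\nabla u)=\nabla\pi$, where $\Delta\pi=\sum\partial_iu_j\partial_ju_i$, $\ov{\partial_y\pi}=0$ and $\|\nabla\pi\|_2\le\|u\cdot\nabla u\|_2$. With the usual product and composition estimates, this gives
\begin{equation}\label{tame}
\|F_0(w,c,u)\|_{\cH^1}+\big\|\big(nc,\ \PP(ne_d),\ \QQ(u\cdot\nabla u)\big)\big\|_{\cH^2}\le C_1\|(w,c,u)\|_{\cH^2},
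\end{equation}
where $n=we^c$ and $C_1$ depends only on $\|(w,c,u)\|_{W^{1,\infty}}$.

\textbf{Step 2. Existence and uniqueness.}
Consider the triples $(w,c,u)\in C([0,T];H^1)$ with $u=\PP u$ for which the left side of \eqref{outer} is at most $R$. They form a closed set. Map such a triple to $(w^\sharp,c^\sharp,\PP v)$, where
\begin{gather*}
(\partial_t-\Delta)w^\sharp=F_0(w,c,u),\qquad(\partial_t+u\cdot\nabla)c^\sharp=-nc,\\
(\partial_t+u\cdot\nabla)v=\QQ(u\cdot\nabla u)+\PP(ne_d),
\end{gather*}
with the given initial data. By \eqref{heat}--\eqref{tame}, the norm of the image is at most $e^{CRT}(C_0+C_RT^{1/8})$, where $C_0$ depends only on the $\cH^2$ norm of the data. So the set is preserved if $R$ is large and $T$ is small.

The map is a contraction in $C([0,T];H^1)$, with constant $C_RT^{1/2}$. Indeed, on this set $F_0$ is Lipschitz from $H^1$ to $L^2$, and $n$ and $nc$ are Lipschitz from $H^1$ to $H^1$. The functions $u$, $c^\sharp$ and $v$ are bounded in $W^{2,\infty}(\Omega)$. Finally, for two velocities $u$ and $\check u$, \eqref{sym} gives
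\[
\QQ(u\cdot\nabla u-\check u\cdot\nabla\check u)=\QQ\big((u-\check u)\cdot\nabla(u+\check u)\big).
\]

At the fixed point, $z=\QQ v$ satisfies $\partial_tz+\QQ(u\cdot\nabla z)=0$ and $z(0)=0$. Testing with $z$ gives $z=0$, as in Kato and Lai \cite{KL}. So the fixed point solves \eqref{limit}. Conversely, every solution satisfying \eqref{outer} is a fixed point for some $R$, which gives uniqueness.

\textbf{Step 3. Continuation.}
Suppose that $T^*<\infty$ and that the Lipschitz norm stays bounded. By \eqref{heat}--\eqref{tame}, the function $e=\|(w,c,u)\|_{\cH^2}$ satisfies
\[
e(t)\le Ct^{-7/8}+C\int_0^t(t-s)^{-7/8}e(s)\,ds.
\]
By Gronwall's lemma, $e$ is bounded on $[T^*/2,T^*)$. Step 2 then continues the solution past $T^*$, a contradiction.

\textbf{Step 4. Proof of \eqref{outer2}.}
Since $w(0)$ is Lipschitz and $F_0$ is bounded, $[\nabla w]_\alpha\le Ct^{-\alpha/2}$. The function $g=\nabla_xw$ solves the Neumann heat equation with data in $H^1\cap W^{1,\infty}$ and source $\nabla_xF_0$. Here $\|\nabla_xF_0\|\le C(1+\|\nabla g\|)$, so
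\[
\|\nabla g(t)\|\le C+C\int_0^t(t-s)^{-1/2}\|\nabla g(s)\|\,ds.
\]
Starting from $\|\nabla g\|\le Ct^{-7/8}$ and using this inequality twice gives $\|\nabla g\|\le C$. Then $\|\nabla_xF_0\|\le C$. Since $\nabla_x^2w(0)\in\Lambda^\alpha$, Duhamel's formula gives $\|\nabla_xg\|_{\Lambda^\alpha}\le C$.
\end{proof}

\subsection{Local well-posedness of the viscous system}\label{s62}
\begin{proof}[Proof of Proposition \ref{loc}]
In this proof constants may depend on $\nu$ and $\kappa$. Write \eqref{ref} as three heat equations, with sources
\[
F_\kappa,\qquad-u\cdot\nabla c-nc,\qquad\PP(\sigma ne_d-u\cdot\nabla u).
\]
Before $\PP$ is applied, the sources are locally Lipschitz maps from $H^1\cap W^{1,\infty}$ to $L^2\cap L^\infty$. For $\mu\in\{1,\kappa,\nu\}$ and bounded $\tau$,
\[
\|e^{\mu\tau\Delta}\PP g\|_{H^1\cap W^{1,\infty}}+\tau^{\alpha/2}[\nabla e^{\mu\tau\Delta}\PP g]_\alpha\le C\tau^{-1/2}\|g\|,
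\]
and the same holds without $\PP$. The contraction principle gives a unique solution, which continues as long as its $H^1\cap W^{1,\infty}$ norm is bounded. By uniqueness it keeps the parities of the data.

The Duhamel terms are continuous in time with values in $C^{1,\alpha}$. The data satisfy $\nabla_x(c_{in},u_{in})\in\Lambda^\alpha$ and $\partial_y(c_{in},u_{in})\in M_1$, and the heat flow preserves these spaces by Lemma \ref{td} with $v=0$. Hence $\cN$ is locally bounded and $\cA$ is continuous.

For $t>0$ the solution belongs to $C^{1,\alpha}(\R^d)$, so the boundary conditions follow from parity. By maximal regularity it belongs to $L^2_tH^2\cap H^1_tL^2$. The passage between \eqref{CNS} and \eqref{ref} is therefore valid almost everywhere, and the differentiated equations of Section \ref{s5} hold in the energy class.
\end{proof}

\end{document}
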